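\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\title[A higher order quasi-geostrophic type equation]{Critical well-posedness and sharp long-time asymptotics\\ for a higher order quasi-geostrophic type equation}
\author{Claude}
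\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35 (primary); 35B30, 35B40, 35K25, 35Q86 (secondary)}
\keywords{Quasi-geostrophic equation; critical spaces; global well-posedness; optimal decay; asymptotic profile}

\begin{document}

\begin{abstract}
We consider the sixth order viscous quasi-geostrophic type equation which governs the fast rotation limit of capillary fluids. De Anna and Fanelli proved that it is globally well-posed in $H^s(\R^2)$ for $s\ge3$. For smoother data and fast decaying forces, they showed that the solution approaches the linear one, with a rate slower than $t^{-1/2}$.

We improve both results. First, we prove global well-posedness for the same forces and for large, non-decaying data in a critical space of Koch--Tataru type. This space contains $H^3$, $BUC^2$ and $B^2_{\infty,2}$, while the flow is discontinuous for the norm of $B^2_{\infty,q}$ when $q>2$.

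Second, for every $H^3$ datum and a wider class of forces, we show that the distance to the linear solution is $O(t^{-3/4})$, and we compute the leading term. This rate is attained on an open dense set of data. We also find the exact decay of the force in $H^{-1}$ which is needed for convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem and the large time behaviour for the equation
\begin{equation}\label{eq:main}
\partial_t(\Id-\Delta+\Delta^2)r+\nabla^\perp(\Id-\Delta)r\cdot\nabla\Delta^2r+\mu\,\Delta^2(\Id-\Delta)r=f,\qquad r_{|t=0}=r_0 .
\end{equation}
The unknown $r$ and the force $f$ are real functions of $(t,x)\in\R_+\times\R^2$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The viscosity $\mu$ is positive. Writing $r(t)=\mu\,\tilde r(\mu t)$ and $f(t)=\mu^2\tilde f(\mu t)$ reduces the problem to $\mu=1$, which we assume from now on.

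\subsection{Origin of the model}

Fanelli \cite{F} obtained \eqref{eq:main} from the Navier--Stokes--Korteweg system with Coriolis force, letting the Mach, Rossby and Weber numbers vanish at the same speed. The function $r$ is the limit density fluctuation, and $\nabla^\perp(\Id-\Delta)r$ is the limit velocity. Capillarity accounts for the two extra derivatives with respect to the usual viscous quasi-geostrophic equation.

The model has two regimes. At high frequencies the velocity behaves like a planar Navier--Stokes flow, and this decides well-posedness. At low frequencies the diffusion is of fourth order, and this decides the long-time dynamics.

\subsection{Earlier works, and content of the paper}

The reference work on \eqref{eq:main} is the paper \cite{DF} of De Anna and Fanelli; we know of no later improvement of its results. They prove global well-posedness for $r_0\in H^3$ and $f\in L^2_{\rm loc}(\R_+;H^{-2})$, as well as propagation of higher regularity. The space $H^3$ is the lowest level of their energy estimates. They then compare $r$ with the solution $w$ of the linear equation having the same datum and force. Assuming $r_0\in H^{4+s}$ and $\|f(t)\|_{H^s\cap L^1}\le C(1+t)^{-1-\eta}$, with $s>0$ and $1/2<\eta<1$, their Theorem 6.3 states that
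\begin{equation}\label{eq:old}
\|r(t)-w(t)\|_{H^3}\le C\,(1+t)^{1/2-\eta}.
\end{equation}

Our starting point is that the convective term is a second order derivative of a quadratic tensor, which can be written in two useful ways (Lemma \ref{l:bilin}).

The first form involves only three derivatives of $r$. It leads to global well-posedness far beyond the energy space, with no smallness or decay of the datum and no further assumption on the force (Theorem \ref{t:wp}). For instance, two bounded and uniformly continuous derivatives are enough. The result is optimal in the scale $B^2_{\infty,q}$ (Theorem \ref{t:ill}).

This part owes much to the Navier--Stokes theory. We use the main estimate of Koch and Tataru \cite{KT}. Global planar flows of infinite energy were constructed by Gallagher and Planchon \cite{GP} and Germain \cite{G} in critical spaces, and by Giga, Matsui and Sawada \cite{GMS} for bounded data. We borrow from \cite{GMS} the use of a maximum principle for the vorticity. Splitting off a part of finite energy goes back to Calder\'on \cite{Cal}, and the interaction of Koch--Tataru solutions with small forces was studied by Lemari\'e-Rieusset \cite{LR}. Our counterexample uses the mechanism of Bourgain and Pavlovi\'c \cite{BP} and Yoneda \cite{Y}. Our space of data includes a vanishing condition at small scales; without it, the Navier--Stokes equations on the two-dimensional torus can have several smooth solutions \cite{MNY}.

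In the second form, the main part of the tensor is controlled in $L^1(\R_+\times\R^2)$ by the energy dissipation. We deduce that
\[
\|r(t)-w(t)\|_{H^3}\le C\,(1+t)^{-3/4}
\]
for all $r_0\in H^3$, as soon as $\|f(t)\|_{H^{-1}}\le C(1+t)^{-1-\eta}$ for some $\eta>0$. We identify the leading term of $r-w$, and show that it is non-zero for an open dense set of data (Theorem \ref{t:long}). Moreover, $r-w$ tends to $0$ for all forces obeying this bound exactly when $\eta>-3/8$ (Corollary \ref{c:force}).

We do not use Schonbek's Fourier splitting \cite{S}, on which \eqref{eq:old} is based. Our expansion is modelled on those of Carpio \cite{Car} and Fujigaki and Miyakawa \cite{FM} for Navier--Stokes flows, and our non-degeneracy condition on that of Miyakawa and Schonbek \cite{MS}. Those works need localized data, whereas finite energy suffices here.

\subsection{Organization of the paper}

Section \ref{s:results} contains the well-posedness statements. Section \ref{s:structure} concerns the convective term and the energy estimates. Well-posedness is proved in Section \ref{s:critical}. The results on the long-time dynamics are stated and proved in Section \ref{s:long}. An appendix gathers the tools from harmonic analysis.

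\section{Well-posedness results}\label{s:results}

Set $\cA=\Id-\Delta+\Delta^2$ and $\cB=\Id-\Delta$, with symbols $a(\xi)$ and $b(\xi)$. We use the norm $\|g\|_{H^s}=\|\cB^{s/2}g\|_{L^2}$, and write $L^p_T(X)$ for $L^p([0,T];X)$. The linear equation is solved by the operators
\[
S(t)=e^{-t\,h(D)},\quad h(\xi)=\frac{|\xi|^4\,b(\xi)}{a(\xi)},\qquad \cL g(t)=\int_0^tS(t-\tau)\cA^{-1}g(\tau)\,d\tau .
\]
We denote by $S\varphi$ the function $t\mapsto S(t)\varphi$. For a matrix field $F$, let $\cR F=\rot\Div F$, where $(\Div F)_j=\sum_i\partial_iF_{ij}$ and $\rot v=\partial_1v_2-\partial_2v_1$. Finally, define
\[
\Pi(\rho,\zeta)=\nabla\cB\rho\otimes\nabla\cB\zeta-\nabla\rho\otimes\nabla\zeta,\qquad Q(\rho,\zeta)=-\cL\,\cR\,\Pi(\rho,\zeta).
\]
By Lemma \ref{l:bilin} below, the convective term equals $\cR\Pi(r,r)$. The integral form of \eqref{eq:main} is therefore
\begin{equation}\label{eq:mild}
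r=Sr_0+\cL f+Q(r,r).
\end{equation}

We recall the norms of Koch and Tataru. The suprema are taken over $0<t\le T$ and $x\in\R^2$:
\begin{align*}
\|v\|_{K_T}&=\sup\sqrt t\,\|v(t)\|_{L^\infty}+\sup\Big(\frac1t\int_0^t\!\!\int_{B(x,\sqrt t)}|v|^2\Big)^{1/2},\\
\|F\|_{Y_T}&=\sup t\,\|F(t)\|_{L^\infty}+\sup\frac1t\int_0^t\!\!\int_{B(x,\sqrt t)}|F| .
\end{align*}

\begin{defin}
The space $\cV$ consists of the functions $\varphi\in L^\infty(\R^2)$ such that
\[
\|\varphi\|_{\cV}:=\|\varphi\|_{L^\infty}+\|e^{t\Delta}\nabla\cB\varphi\|_{K_1}<\infty\qquad\text{and}\qquad\lim_{\theta\to0}\|e^{t\Delta}\nabla\cB\varphi\|_{K_\theta}=0 .
\]
The space $X_T$ consists of the bounded continuous functions $\rho$ on $]0,T]\times\R^2$ such that
\[
\|\rho\|_{X_T}:=\sqrt T\,\|\rho\|_{L^\infty_T(L^\infty)}+\|\nabla\cB\rho\|_{K_T}<\infty\qquad\text{and}\qquad\lim_{\theta\to0}\|\rho\|_{X_\theta}=0 .
\]
We set $E_T=\{\rho\in L^2_T(H^4):\ \partial_t\rho\in L^2_T(H^2),\ \rho(0)=0\}$ and $Z_T=X_T+E_T$, with their natural Banach norms.

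A \emph{mild solution} on $[0,T]$ is a function $r\in Z_T$ which satisfies \eqref{eq:mild}. It is \emph{global} if this holds for every $T>0$.
\end{defin}

Thus $r_0\in\cV$ means that $r_0$ is bounded and that the initial velocity lies in the space usually called $vmo^{-1}$. Here is our first main result.

\begin{thm}\label{t:wp}
Let $r_0\in\cV$ and $f\in L^2_{\rm loc}(\R_+;H^{-2})$. Then \eqref{eq:main} has a global mild solution $r$, and it is the only mild solution on any interval $[0,T]$. Moreover:
\begin{enumerate}
\item[(i)] $r=\bar r+\rho$, where $\bar r$ is the solution with zero force and is smooth for $t>0$, while $\rho$ belongs to $C(\R_+;H^3)\cap L^2_{\rm loc}(\R_+;H^4)$;
\item[(ii)] for each $t>0$, the map $(r_0,f)\mapsto r(t)$ is locally Lipschitz from $\cV\times L^2_t(H^{-2})$ to $\cV$;
\item[(iii)] if $r_0\in H^3$, then $r$ is the weak solution of \cite[Theorem 2.3]{DF}.
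\end{enumerate}
\end{thm}

\begin{rem}
By Lemma \ref{l:embed}, the following spaces embed continuously in $\cV$:
\[
H^3\subset B^2_{\infty,2},\qquad B^{2+2/p}_{p,q}\quad(1\le p,q<\infty),\qquad BUC^2 .
\]
The last one is the space of functions whose derivatives of order at most $2$ are bounded and uniformly continuous. So the datum need not decay at infinity, nor belong to $H^s_{\rm loc}$ for any $s>2$.
\end{rem}

The next statement shows that $B^2_{\infty,2}$ is an endpoint.

\begin{thm}\label{t:ill}
Let $f=0$, $0<t\le1$ and $1\le q\le\infty$. Endow $\cV\cap B^2_{\infty,q}$ with the norm of $B^2_{\infty,q}$. The map $r_0\mapsto r(t)$, from this space to $\mathcal D'(\R^2)$, is continuous at the origin if and only if $q\le2$.
\end{thm}

\section{Mathematical structure of the equation}\label{s:structure}

We first rewrite the convective term, and then draw from the energy equalities of \cite{DF} two bounds suited to large times.

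\subsection{The bilinear term}

Let $\Lambda(r)=\Div(\Delta^2r\,\nabla^\perp\cB r)$ be the convective term. Denoting the Hessian matrix by $\nabla^2r$, we introduce the symmetric non-negative tensor
\[
\Sigma(r)=2\,(\nabla^2r)^2+\nabla\Delta r\otimes\nabla\Delta r .
\]

\begin{lemma}\label{l:bilin}
If $r$ is smooth or belongs to $H^4$, then $\Lambda(r)=\cR\Pi(r,r)$. If $r\in H^3$, then
\begin{align}
\Pi(r,r)&=\nabla\Delta r\otimes\nabla\Delta r-\nabla r\otimes\nabla\Delta r-\nabla\Delta r\otimes\nabla r\label{eq:Pi1}\\
&=\Sigma(r)-\Delta(\nabla r\otimes\nabla r).\label{eq:Pi2}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $r$ smooth. The bracket $\{g,k\}=\nabla^\perp g\cdot\nabla k$ is skew-symmetric. From $\Div(\nabla g\otimes\nabla g)=\Delta g\,\nabla g+\frac12\nabla|\nabla g|^2$ we get $\cR(\nabla g\otimes\nabla g)=\{\Delta g,g\}$. Let $\psi=\cB r$. Then $\Delta^2r=\Delta r-\Delta\psi$ and $\{\psi,\Delta r\}=\{r,\Delta r\}$, so that
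\[
\Lambda(r)=\{\psi,\Delta r-\Delta\psi\}=\{\Delta\psi,\psi\}-\{\Delta r,r\}=\cR\Pi(r,r).
\]
Expanding $\nabla\psi=\nabla r-\nabla\Delta r$ gives \eqref{eq:Pi1}. Then \eqref{eq:Pi2} follows from the Leibniz formula
\[
\Delta(\nabla r\otimes\nabla r)=\nabla\Delta r\otimes\nabla r+\nabla r\otimes\nabla\Delta r+2(\nabla^2r)^2 .\qedhere
\]
\end{proof}

Since $\cB^{-1}$ is bounded on every $L^p$, the inequalities of H\"older and Ladyzhenskaya give, with absolute constants,
\begin{equation}\label{eq:lady}
\begin{aligned}
\|\Pi(\rho,\zeta)\|_{L^2_T(L^2)}&\le C\|\nabla\cB\rho\|_{L^4_T(L^4)}\|\nabla\cB\zeta\|_{L^4_T(L^4)},\\
\|\nabla\cB\rho\|^2_{L^4_T(L^4)}&\le C\|\nabla\rho\|_{L^\infty_T(H^2)}\|\Delta\rho\|_{L^2_T(H^2)} .
\end{aligned}
\end{equation}
Note also that $\cR$ maps $L^2$ continuously to $H^{-2}$.

\subsection{Energy estimates}

A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{eq:main} in $L^\infty_T(H^3)\cap L^2_T(H^4)$. Set
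\[
\cE[r]=\tfrac12\langle\cA r,\cB r\rangle\simeq\|r\|_{H^3}^2,\qquad \cE_1[r]=\|\Delta r\|_{L^2}^2+\|\nabla\Delta r\|_{L^2}^2+\|\Delta^2r\|_{L^2}^2\le\|\Delta r\|_{H^2}^2 .
\]
The next statement contains all that we use from \cite{DF}. The identity in (b) is the difference of the two energy equalities proved there.

\begin{thm}[{\cite[Theorems 2.3, 5.1 and 4.8]{DF}}]\label{t:DF}
Let $r_0\in H^3$ and $f\in L^2_T(H^{-2})$.
\begin{enumerate}
\item[(a)] There is a unique weak solution $r$. It lies in $C([0,T];H^3)$, and $\frac d{dt}\cE[r]+\|\Delta r\|^2_{H^2}=\langle f,\cB r\rangle$.
\item[(b)] If $r_0\in H^4$ and $f\in L^2_T(H^{-1})$, then $r\in C([0,T];H^4)\cap L^2_T(H^5)$, and $\frac12\frac d{dt}\cE_1[r]+\|\Delta^2r\|^2_{H^1}=\langle f,\Delta^2r\rangle$.
\item[(c)] If $r'$ is the weak solution with data $(r_0',f')$, then
\[
\|r-r'\|_{L^\infty_T(H^3)}\le C\big(\|r_0-r_0'\|_{H^3}+\|f-f'\|_{L^2_T(H^{-2})}\big),
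\]
where $C$ depends only on $T$ and on an upper bound for $\|r_0\|_{H^3}+\|f\|_{L^2_T(H^{-2})}$.
\end{enumerate}
\end{thm}

For a weak solution, $\Lambda(r)=\cR\Pi(r,r)$ belongs to $L^2_T(H^{-2})$, by \eqref{eq:lady}. Taking the Fourier transform in $x$, we see that weak solutions satisfy \eqref{eq:mild}.

We measure the data up to time $t$ by the non-decreasing function $N$ defined by
\begin{equation}\label{eq:N}
N(t)^2=\|r_0\|^2_{H^3}+\Big(\int_0^t\|f\|_{H^{-2}}\,d\tau\Big)^2+\int_0^t\big(\|f\|^2_{H^{-2}}+\tau\,\|f\|^2_{H^{-1}}\big)\,d\tau .
\end{equation}

\begin{prop}\label{p:energy}
Let $r$ be a weak solution, and let $t>0$ be such that $N(t)<\infty$. Set
\[
\delta(t)^2=\int_{t/4}^t\big(\|\Delta r\|^2_{H^2}+\tau\,\|f\|^2_{H^{-1}}\big)\,d\tau .
\]
Then, with absolute constants, $\delta(t)\le CN(t)$ and
\begin{align}
\sup_{[0,t]}\|r\|^2_{H^3}+\int_0^t\|\Delta r\|^2_{H^2}\,d\tau&\le C\,N(t)^2,\label{eq:en1}\\
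\sup_{[t/2,t]}\cE_1[r]+\int_{t/2}^t\|\Delta^2r\|^2_{L^2}\,d\tau&\le C\,\delta(t)^2/t .\label{eq:en2}
\end{align}
\end{prop}

\begin{proof}
We have $|\langle f,\cB r\rangle|\le C\|f\|_{H^{-2}}(\|r\|_{L^2}+\|\Delta r\|_{H^2})$. By Theorem \ref{t:DF}(a) and Young's inequality, the left-hand side of \eqref{eq:en1} is at most $CN(t)^2+CN(t)\sup_{[0,t]}\|r\|_{L^2}$. This gives \eqref{eq:en1}, hence also $\delta\le CN$.

Next, choose $t_0\in[t/4,t/2]$ at which $\|\Delta r\|^2_{H^2}$ does not exceed its mean over that interval. Then $r(t_0)\in H^4$. By uniqueness, Theorem \ref{t:DF}(b) applies on $[t_0,t]$. For $t'$ in this interval we obtain
\[
\cE_1[r(t')]+\int_{t_0}^{t'}\|\Delta^2r\|^2_{H^1}\,d\tau\le\cE_1[r(t_0)]+\int_{t_0}^t\|f\|^2_{H^{-1}}\,d\tau\le\frac{4\,\delta(t)^2}t .\qedhere
\]
\end{proof}

\section{Solutions at critical regularity}\label{s:critical}

This section contains the proofs of Theorems \ref{t:wp} and \ref{t:ill}. They rest on the relation $\cA=\Id-\Delta\cB$. Setting $\cJ=-\Delta\cA^{-1}$, it yields
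\begin{equation}\label{eq:heat}
-\Delta\cB\cA^{-1}=\Id-\cA^{-1},\qquad h(D)=-\Delta-\cJ,\qquad S(t)=e^{t\cJ}e^{t\Delta}.
\end{equation}
By Lemma \ref{l:kernel}, the operators $\cA^{-1}$, $\cB^{-1}$, $\cJ$, $\cA^{-1}\cR$ and $\nabla\cB\cA^{-1}$ are convolutions with integrable kernels. By translation invariance, they are bounded on $L^\infty$, on Besov spaces, on $K_T$ and on $Y_T$. Summing the exponential series, we see that the same holds for $v(t)\mapsto e^{\pm t\cJ}v(t)$, with norm at most $e^{CT}$ on $[0,T]$.

\subsection{Linear and bilinear estimates}

\begin{lemma}\label{l:est}
The following estimates hold, with constants which are uniform for bounded $T>0$:
\begin{gather}
\|S\varphi\|_{X_T}\le C\big(\sqrt T\|\varphi\|_{L^\infty}+\|e^{t\Delta}\nabla\cB\varphi\|_{K_T}\big),\qquad\|\cL g\|_{E_T}\le C\|g\|_{L^2_T(H^{-2})},\label{eq:lin}\\
\|S\varphi\|_{L^2_T(H^4)}+\|\partial_tS\varphi\|_{L^2_T(H^2)}\le C\|\varphi\|_{H^3},\label{eq:lin2}\\
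\|\zeta\|^2_{L^\infty_T(H^3)}+\int_0^T\|\zeta(t)\|^2_{H^3}\,\frac{dt}t\le C\|\zeta\|^2_{E_T},\label{eq:hardy}\\
\|Q(\rho,\zeta)\|_{X_T}\le C\|\rho\|_{X_T}\|\zeta\|_{X_T},\label{eq:XX}\\
\|\Pi(\rho,\zeta)\|_{L^2_T(L^2)}+\|Q(\rho,\zeta)\|_{E_T}+\|Q(\zeta,\rho)\|_{E_T}\le C\|\rho\|_{Z_T}\|\zeta\|_{E_T}.\label{eq:ZE}
\end{gather}
In particular, $E_T\subset C([0,T];H^3)$, and $Q$ is bounded from $Z_T\times Z_T$ to $Z_T$.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:lin} follows from \eqref{eq:heat}. Since $b-2\le h\le b$, Young's inequality in time gives
\[
\|\widehat{\cL g}(\cdot,\xi)\|_{L^2_T}\le\frac{e^{2T}}{a\,b}\,\|\hat g(\cdot,\xi)\|_{L^2_T},\qquad \|e^{-th(\xi)}\|_{L^2_T}\le\frac{e^{2T}}{\sqrt b}.
\]
As $\partial_t\cL g=\cA^{-1}g-h(D)\cL g$ and $a\simeq b^2$, we get the second bound in \eqref{eq:lin}, and \eqref{eq:lin2}.

For \eqref{eq:hardy}, fix $\xi$ and let $y(t)=\hat\zeta(t,\xi)$, so that $y(0)=0$. We have $|y(t)|^2\le2\|y\|_{L^2_T}\|y'\|_{L^2_T}$. We bound $|y(t)|^2/t$ by $\|y'\|^2_{L^2_T}$ when $t\le1/b$, and by $b\,|y(t)|^2$ otherwise. Hence
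\[
\sup_t|y(t)|^2+\int_0^T|y(t)|^2\,\frac{dt}t\le2\,b\,\|y\|^2_{L^2_T}+2\,b^{-1}\|y'\|^2_{L^2_T}.
\]
We multiply by $b^3$ and integrate in $\xi$. Continuity in $H^3$ follows by dominated convergence.

We turn to \eqref{eq:XX}. The field $F(\tau)=e^{-\tau\cJ}\Pi(\rho,\zeta)(\tau)$ satisfies $\|F\|_{Y_T}\le C\|\rho\|_{X_T}\|\zeta\|_{X_T}$. Let $\mathbb P$ be the Leray projector. From $\nabla^\perp\rot=\Delta\mathbb P$ and \eqref{eq:heat} we find
\begin{align*}
Q(\rho,\zeta)(t)&=-\cA^{-1}\cR\,e^{t\cJ}\int_0^te^{(t-\tau)\Delta}F(\tau)\,d\tau,\\
\nabla^\perp\cB\,Q(\rho,\zeta)(t)&=(\Id-\cA^{-1})\,e^{t\cJ}\int_0^te^{(t-\tau)\Delta}\,\mathbb P\Div F(\tau)\,d\tau .
\end{align*}
Lemma \ref{l:KT} now gives \eqref{eq:XX}. Used on $[0,\theta]$, this estimate also gives the vanishing condition in the definition of $X_T$.

Finally, let $\zeta\in E_T$. If $\rho\in X_T$, then
\[
\|\Pi(\rho,\zeta)(t)\|_{L^2}\le C\,\|\rho\|_{X_T}\,t^{-1/2}\,\|\zeta(t)\|_{H^3},
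\]
and the $L^2_T$ norm of the right-hand side is controlled by \eqref{eq:hardy}. If $\rho\in E_T$, we use \eqref{eq:lady} and \eqref{eq:hardy}. This bounds $\Pi(\rho,\zeta)$ and its transpose $\Pi(\zeta,\rho)$. The bounds on $Q$ in \eqref{eq:ZE} then come from \eqref{eq:lin}.
\end{proof}

Let $W$ be the space with norm $\|\varphi\|_W=\|\varphi\|_{L^\infty}+\|\nabla\cB\varphi\|_{L^\infty}$. We have $W\hookrightarrow\cV$ and, for $\theta\le1$,
\begin{equation}\label{eq:W}
\|\rho\|_{X_\theta}\le C\sqrt\theta\,\sup_{0<t\le\theta}\|\rho(t)\|_W,\qquad\|S\varphi\|_{X_\theta}\le C\sqrt\theta\,\|\varphi\|_W .
\end{equation}

\begin{lemma}\label{l:shift}
Let $r\in Z_T$ and $0<t_0\le T$. Then $r(t_0)\in\cV$, with $\|r(t_0)\|_{\cV}\le C(t_0,T)\|r\|_{Z_T}$. If $t_0<T$, then $r(t_0+\cdot)\in Z_{T-t_0}$. If in addition $r$ is a mild solution, so is $r(t_0+\cdot)$, with data $r(t_0)$ and $f(t_0+\cdot)$.
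\end{lemma}

\begin{proof}
Write $r=\rho+\zeta$, with $\rho\in X_T$ and $\zeta\in E_T$. Then $\rho$ is bounded in $W$ on $[t_0,T]$, and $\zeta(t_0)\in H^3\hookrightarrow\cV$. This proves the first claim. The functions $\rho(t_0+\cdot)$ and $S\zeta(t_0)$ lie in $X_{T-t_0}$, by \eqref{eq:W} and \eqref{eq:lin}. The remainder $\zeta(t_0+\cdot)-S\zeta(t_0)$ lies in $E_{T-t_0}$, by \eqref{eq:lin2}. The last claim is the semigroup property.
\end{proof}

\subsection{Global in time existence}

We treat the datum first, and add the force afterwards. Local solutions agree on their common interval of existence, by the uniqueness proved independently in Subsection \ref{ss:unique}.

\begin{prop}\label{p:free}
Let $r_0\in\cV$ and $f=0$. There is a global mild solution $\bar r$ which belongs to $X_T$ for all $T$, and is smooth for $t>0$.
\end{prop}

\begin{proof}
Since $\|Sr_0\|_{X_T}\to0$ as $T\to0$, estimate \eqref{eq:XX} and the contraction principle give a solution in $X_T$ for small $T$. Let $T^*$ be the supremum of the times $T$ for which a solution exists in $X_T$.

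We first prove smoothness. For $\sigma\in\R$ and bounded $s>0$, the smoothing effect of the heat flow and \eqref{eq:heat} give
\[
\|S(s)\cA^{-1}\cR F\|_{B^{\sigma+7/2}_{\infty,\infty}}\le C\,s^{-3/4}\,\|F\|_{B^\sigma_{\infty,\infty}} .
\]
Suppose that $\Pi(\bar r,\bar r)$ is locally bounded on $]0,T^*[$ with values in $B^\sigma_{\infty,\infty}$, for some $\sigma\ge0$. This is true for $\sigma=0$. Duhamel's formula, started at a positive time, shows that $\bar r$ is locally bounded in $B^{\sigma+7/2}_{\infty,\infty}$. Hence $\Pi(\bar r,\bar r)$ is locally bounded in the algebra $B^{\sigma+1/2}_{\infty,\infty}$. By induction, all space derivatives of $\bar r$ are bounded on $I\times\R^2$, for each compact $I\subset\,]0,T^*[$. The equation gives the same for time derivatives.

Now let $\omega=\cA\bar r$ and $u=\nabla^\perp\cB\bar r$. Since $\omega=\cB\bar r+\Delta^2\bar r$ and $u\cdot\nabla\cB\bar r=0$, we have $\Lambda(\bar r)=u\cdot\nabla\omega$ (see also \cite[Remark 3.4]{DF}). By \eqref{eq:heat}, the equation reads
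\[
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=\cJ\omega .
\]
We apply the maximum principle for bounded classical solutions with bounded drift, and then Gronwall's lemma. For $0<t_0<t<T^*$ this gives
\[
\|\bar r(t)\|_W\le C\|\omega(t)\|_{L^\infty}\le Ce^{C(t-t_0)}\|\omega(t_0)\|_{L^\infty}.
\]
By \eqref{eq:W}, the local existence time from a datum in $W$ is bounded below in terms of its norm. If $T^*$ were finite, we could thus restart close to $T^*$ and go beyond it. Hence $T^*=\infty$.
\end{proof}

\begin{prop}\label{p:forced}
Let $\bar r$ be as above and $f\in L^2_{\rm loc}(\R_+;H^{-2})$. There is a function $\rho$, belonging to $E_T$ for all $T$, such that $\bar r+\rho$ solves \eqref{eq:mild}.
\end{prop}

\begin{proof}
\emph{Local extension.} Let $t_0\ge0$, and suppose that $\rho\in E_{t_0}$ has been constructed on $[0,t_0]$. For $t_0=0$ this only means $\rho(0)=0$. The functions $v=\bar r(t_0+\cdot)$ and $v'=S\rho(t_0)$ belong to $X_1$. We look for $\rho(t_0+\cdot)=v'+\zeta$ with $\zeta\in E_\theta$. The equation for $\zeta$ is
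\begin{gather*}
\zeta=\cL g+Q(v+v',\zeta)+Q(\zeta,v+v')+Q(\zeta,\zeta),\\
g=f(t_0+\cdot)-\cR\big(\Pi(v,v')+\Pi(v',v)+\Pi(v',v')\big).
\end{gather*}
If $t_0=0$ then $v'=0$, and if $t_0>0$ then $v$ is bounded in $W$. In both cases $g\in L^2_1(H^{-2})$, by \eqref{eq:lady} and \eqref{eq:lin2}. Thus $\|\cL g\|_{E_\theta}$ and $\|v+v'\|_{X_\theta}$ tend to $0$ with $\theta$. By \eqref{eq:ZE}, the contraction principle provides $\zeta$ for small $\theta$. The extended function $\rho$ belongs to $E_{t_0+\theta}$, by \eqref{eq:lin2}.

\emph{Absence of blow-up.} Suppose that the maximal time $T^*>0$ is finite. For $T<T^*$, the function $\rho$ is the weak solution of \eqref{eq:main} with zero datum and force
\[
\tilde f=f-\cR\big(\Pi(\bar r,\rho)+\Pi(\rho,\bar r)\big),
\]
which lies in $L^2_T(H^{-2})$ by \eqref{eq:ZE}. On $[T^*/2,T^*]$ the function $\bar r$ is bounded in $W$. Hence $\|\tilde f\|_{H^{-2}}\le\|f\|_{H^{-2}}+C\|\rho\|_{H^3}$ on $[T^*/2,T^*[$, where Theorem \ref{t:DF}(a) yields
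\[
\frac d{dt}\cE[\rho]+\frac12\|\Delta\rho\|^2_{H^2}\le C\|f\|^2_{H^{-2}}+C\,\cE[\rho].
\]
It follows that $\rho\in L^\infty_{T^*}(H^3)\cap L^2_{T^*}(H^4)$. By \eqref{eq:lady} and \eqref{eq:lin}, $\rho=\cL(\tilde f-\cR\Pi(\rho,\rho))$ then belongs to $E_{T^*}$. The first step extends $\rho$ beyond $T^*$, a contradiction.
\end{proof}

This proves existence and point (i) in Theorem \ref{t:wp}.

\subsection{Uniqueness and stability}\label{ss:unique}

Let $C_0$ bound the norm of $Q$ on $Z_\theta$ for all $\theta\le1$. Two mild solutions $r$ and $r'$ on $[0,T]$ with the same data satisfy
\[
\|r-r'\|_{Z_\theta}\le C_0\big(\|r\|_{Z_\theta}+\|r'\|_{Z_\theta}\big)\|r-r'\|_{Z_\theta}.
\]
The $Z_\theta$ norm of any element of $Z_T$ tends to $0$ with $\theta$, so $r=r'$ for small times. By continuity there is a largest $t_0\le T$ such that $r=r'$ on $]0,t_0]$. If $t_0<T$, Lemma \ref{l:shift} lets us repeat the argument from $t_0$, which is absurd. This proves uniqueness.

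If $r_0\in H^3$, the weak solution equals $Sr_0+\cL(f-\cR\Pi(r,r))$, which belongs to $X_T+E_T$. This proves (iii).

For (ii), note that if $\|y\|_{Z_\theta}\le1/(8C_0)$, then $x\mapsto y+Q(x,x)$ is a $\frac12$-contraction of the ball of radius $1/(4C_0)$ in $Z_\theta$. Its fixed point is a $2$-Lipschitz function of $y$. Fix a solution $r$ and a time $t>0$. For each $\tau\in[0,t]$,
\[
\|Sr(\tau)+\cL f(\tau+\cdot)\|_{Z_\theta}\longrightarrow0\qquad\text{as }\theta\to0 .
\]
The convergence is uniform for $\tau\in[t_1,t]$, whenever $t_1>0$. Indeed, by (i), $r(\tau)$ then stays in the sum of a bounded subset of $W$ and a compact subset of $H^3$. We can therefore divide $[0,t]$ into finitely many intervals $[\tau,\tau+\theta]$ for which the above norm is at most $1/(16C_0)$. On each of them, by \eqref{eq:lin} and Lemma \ref{l:shift}, the final value in $\cV$ is a Lipschitz function of the initial value in $\cV$ and of the force, near those of $r$. Composing these maps gives (ii). Theorem \ref{t:wp} is proved.

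\subsection{Optimality of the class of data}

We now prove Theorem \ref{t:ill}. For $q\le2$, continuity follows from Theorem \ref{t:wp}(ii) and the embedding $B^2_{\infty,q}\hookrightarrow\cV$. Let $q>2$. Set $k_j=(2^j,2^j)$ and $k_j'=k_j+(1,0)$. For a small $\eps>0$, define $r_0^n$ by
\[
\cB r_0^n=\frac\eps{\sqrt n}\sum_{j=n+1}^{2n}\big(\cos(k_j\cdot x)+\cos(k_j'\cdot x)\big).
\]
Then $r_0^n\in W$, and $\|r_0^n\|_{B^2_{\infty,q}}\le C\eps\,n^{1/q-1/2}\to0$.

We claim that $\|r_0^n\|_{\cV}\le C\eps$. Write $e^{\tau\Delta}\nabla\cB r_0^n=\eps n^{-1/2}\sum v_j$, where $|v_j|\le C2^je^{-4^j\tau}$. The first part of the $K_1$ norm is bounded by $C\eps$, since $\sqrt\tau\sum_j2^je^{-4^j\tau}\le C$. For the second part, take a ball $B(x,R)$ with $R\le1$. The terms with $2^j\le10/R$ have a sum bounded by $C\eps/R$, so they contribute at most $C\eps$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on the unit ball and $\hat\chi$ supported in the unit ball. For $2^j>10/R$, the functions $\chi((\cdot-x)/R)\,v_j$ have disjoint spectra. By orthogonality, the square of their contribution is at most
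\[
\frac{C\eps^2}n\sum_{j=n+1}^{2n}\int_0^\infty4^je^{-2\cdot4^j\tau}\,d\tau\le C\eps^2 .
\]
The claim follows.

Let $w^n=Sr_0^n$. For small $\eps$, the solution $r^n$ is given by the contraction principle in $X_1$, and $\|r^n\|_{X_1}\le C\eps$. Applying \eqref{eq:XX} twice, we get
\begin{equation}\label{eq:cubic}
\|r^n-w^n-Q(w^n,w^n)\|_{L^\infty_1(L^\infty)}\le C\eps^3
\end{equation}
uniformly in $n$. By uniqueness, $r^n$ is $2\pi$-periodic in each variable.

We compute the coefficient of $\cos x_1$. It vanishes for $w^n$. In $\Pi(w^n,w^n)$, only the products of the modes $k_j$ and $k_j'$ with the same $j$ contribute. For the entry $\Pi_{12}$ the coefficient is $\eps^2n^{-1}\sum c_je^{-\lambda_j\tau}$, where, as $j\to\infty$,
\[
c_j=\big(4^j+2^{j-1}\big)\Big(1-\frac1{b(k_j)b(k_j')}\Big)\sim4^j,\qquad\lambda_j=h(k_j)+h(k_j')\sim4^{j+1}.
\]
On fields depending only on $x_1$, we have $\cR F=\partial_1^2F_{12}$. Also $a(1,0)=3$ and $h(1,0)=2/3$. So the coefficient of $\cos x_1$ in $Q(w^n,w^n)(t)$ is
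\[
\frac{\eps^2}{3n}\sum_{j=n+1}^{2n}c_j\int_0^te^{-2(t-\tau)/3}e^{-\lambda_j\tau}\,d\tau\ \longrightarrow\ \frac{\eps^2}{12}\,e^{-2t/3}.
\]
Fix $\eps$ small enough. By \eqref{eq:cubic}, the corresponding coefficient of $r^n(t)$ stays away from $0$ for large $n$. Hence $r^n(t)$ does not tend to $0$ in $\mathcal D'$, and Theorem \ref{t:ill} is proved.

\section{Long-time dynamics}\label{s:long}

We now compare $r$ with $w=Sr_0+\cL f$, the solution of
\[
\partial_t\cA w+\Delta^2\cB w=f,\qquad w_{|t=0}=r_0 .
\]
Let $G_t$ be the biharmonic heat kernel, $\widehat{G_t}(\xi)=e^{-t|\xi|^4}$. Recall that $N(t)$ is defined in \eqref{eq:N}. Our second main result is the following.

\begin{thm}\label{t:long}
Let $r_0\in H^3$ and $f\in L^2_{\rm loc}(\R_+;H^{-2})$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for all $t\ge0$,
\[
\|r(t)-w(t)\|_{H^3}\le C\,N(t)^2\,(1+t)^{-3/4}.
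\]
\item[(ii)] Assume $N(\infty)<\infty$. Then the symmetric matrix
\[
M=M[r]:=\int_0^\infty\!\!\int_{\R^2}\big(2(\nabla^2r)^2+\nabla\Delta r\otimes\nabla\Delta r\big)\,dx\,dt
\]
is well defined, and $\|r(t)-w(t)-U(t)\|_{H^3}=o(t^{-3/4})$ as $t\to\infty$, where
\[
U(t)=\big((M_{11}-M_{22})\,\partial_1\partial_2-M_{12}\,(\partial_1^2-\partial_2^2)\big)G_t .
\]
If $m_+\ge m_-$ are the eigenvalues of $M$, then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{3/4}\|r(t)-w(t)\|_{H^3}=\lim_{t\to\infty}t^{3/4}\|r(t)-w(t)\|_{L^2}=\frac{m_+-m_-}{16\,(2\pi)^{1/4}} .
\end{equation}
\item[(iii)] Fix any force for which $N(\infty)<\infty$, for instance $f=0$. The data $r_0$ for which the limit \eqref{eq:limit} is positive form an open dense subset of $H^3$.
\end{enumerate}
\end{thm}

Point (i) is informative even when $N(t)$ is unbounded. It gives the following counterpart of \eqref{eq:old}.

\begin{coroll}\label{c:force}
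Let $r_0\in H^3$ and $\|f(t)\|_{H^{-1}}\le C_f(1+t)^{-1-\eta}$, with $\eta\in\R$. Then
\[
\|r(t)-w(t)\|_{H^3}\le C_\eta\big(\|r_0\|_{H^3}+C_f\big)^2\times
\begin{cases}(1+t)^{-3/4}&\text{if }\eta>0,\\ (1+t)^{-3/4}\log^2(2+t)&\text{if }\eta=0,\\ (1+t)^{-3/4-2\eta}&\text{if }\eta<0.\end{cases}
\]
The rate is optimal for $\eta>0$ and for $-3/4\le\eta<0$. In particular, $r-w$ tends to $0$ in $H^3$ for all such data and forces if and only if $\eta>-3/8$.
\end{coroll}

\begin{rem}
The hypotheses of \cite[Theorem 6.3]{DF} imply $N(\infty)<\infty$. Since the set in (iii) is open and dense, it meets $C_0^\infty$. So no smoothness or localization of the datum can improve the exponent $3/4$.
\end{rem}

We first establish three bounds for the linear flow. We then apply them to $z:=r-w=Q(r,r)$, and finally prove the optimality statements.

\subsection{The linear problem}

\begin{lemma}\label{l:decay}
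Let $F$ be a matrix field. The following properties hold, with absolute constants.
\begin{enumerate}
\item[(a)] For $0\le t_0\le t$, we have $\big\|\int_{t_0}^tS(t-\tau)\cA^{-1}\cR F(\tau)\,d\tau\big\|_{H^3}\le C\|F\|_{L^2([t_0,t];L^2)}$.
\item[(b)] For $t\ge1$ and $k\in\{0,1\}$, we have $\|S(t)\cA^{-1}\cR\Delta^kF\|_{H^3}\le C\,t^{-3/4-k/2}\|F\|_{L^1}$.
\item[(c)] If $F\in L^1(\R_+\times\R^2)$ has integral $M$, then, as $t\to\infty$,
\[
\Big\|\int_0^{t/2}S(t-\tau)\cA^{-1}\cR F(\tau)\,d\tau-\cR(MG_t)\Big\|_{H^3}=o(t^{-3/4}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat{\cR F}(\xi)=-\xi\cdot\hat F(\xi)\xi^\perp$. Point (a) follows from the Cauchy--Schwarz inequality in time and Plancherel's theorem, because
\[
\frac{b^3\,|\xi|^4}{a^2}\int_0^\infty e^{-2sh(\xi)}\,ds=\frac{b^2}{2a}\le1 .
\]

Next, $h(\xi)\ge\frac23\min(|\xi|^2,|\xi|^4)$. In (b) and (c), the frequencies $|\xi|\ge1$ thus give a contribution which is exponentially small in $t$. Point (b) then follows from $|\hat F|\le\|F\|_{L^1}$ and
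\[
\int_{|\xi|\le1}|\xi|^{4+4k}e^{-4t|\xi|^4/3}\,d\xi\le C\,t^{-3/2-k}.
\]

For (c), set $\xi=t^{-1/4}y$. The contribution of $|\xi|\le1$ to the squared norm, multiplied by $t^{3/2}$, is at most
\[
C\int_{|y|\le t^{1/4}}|y|^4\,\Big|\int_0^{t/2}\frac{e^{-(t-\tau)h(t^{-1/4}y)}}{a(t^{-1/4}y)}\,\hat F(\tau,t^{-1/4}y)\,d\tau-e^{-|y|^4}M\Big|^2dy .
\]
For fixed $y$ and $\tau$, the inner integrand tends to $e^{-|y|^4}\hat F(\tau,0)$. It is bounded by $e^{-|y|^4/3}\|F(\tau)\|_{L^1}$. We conclude by dominated convergence, first in $\tau$ and then in $y$.
\end{proof}

\subsection{The non-linear problem}

\begin{proof}[Proof of Theorem \ref{t:long}, (i) and (ii)]
We may assume that $N=N(t)$ is finite. For $t\le2$, Lemma \ref{l:decay}(a), \eqref{eq:lady} and \eqref{eq:en1} give $\|z(t)\|_{H^3}\le CN^2$.

Let $t\ge2$. By \eqref{eq:Pi2}, we have $z(t)=z_1+z_2+z_3$, with
\begin{align*}
z_1&=-\int_0^{t/2}S(t-\tau)\cA^{-1}\cR\,\Sigma(r)\,d\tau,\\
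z_2&=\int_0^{t/2}S(t-\tau)\cA^{-1}\cR\,\Delta(\nabla r\otimes\nabla r)\,d\tau,\\
z_3&=-\int_{t/2}^tS(t-\tau)\cA^{-1}\cR\,\Pi(r,r)\,d\tau .
\end{align*}

Since $\|\Sigma(r)\|_{L^1}\le C\|\Delta r\|^2_{H^1}$, Lemma \ref{l:decay}(b) and \eqref{eq:en1} give
\begin{equation}\label{eq:z1}
\|z_1\|_{H^3}\le C\,t^{-3/4}\int_0^{t/2}\|\Delta r\|_{H^1}^2\,d\tau\le CN^2\,t^{-3/4}.
\end{equation}
In the same way, using $\|\nabla r\|^2_{L^2}\le\|r\|_{L^2}\|\Delta r\|_{L^2}$, we find
\begin{equation}\label{eq:z2}
\|z_2\|_{H^3}\le CN\,t^{-3/4}\Big(\frac1{\sqrt t}\int_0^{t/2}\|\Delta r\|_{L^2}\,d\tau\Big)\le CN^2\,t^{-3/4}.
\end{equation}

For $z_3$ we use \eqref{eq:Pi1}. The embedding $\dot H^{1/2}\hookrightarrow L^4$ and interpolation yield
\begin{gather*}
\|\nabla r\|_{L^4}\le C\|r\|_{L^2}^{1/4}\|\Delta r\|_{L^2}^{3/4},\qquad
\|\nabla\Delta r\|_{L^4}\le C\|\Delta r\|_{L^2}^{1/4}\|\Delta^2r\|_{L^2}^{3/4},\\
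\|\nabla\Delta r\|^2_{L^4}\le C\|\nabla\Delta r\|_{L^2}\|\Delta^2r\|_{L^2}.
\end{gather*}
Therefore
\[
\|\Pi(r,r)\|^2_{L^2}\le C\,\cE_1[r]\,\big(\|\Delta^2r\|^2_{L^2}+\|r\|_{L^2}^{1/2}\|\Delta^2r\|_{L^2}^{3/2}\big).
\]
We integrate over $[t/2,t]$, using H\"older's inequality and Proposition \ref{p:energy}. With $\delta=\delta(t)\le CN$, Lemma \ref{l:decay}(a) gives
\begin{equation}\label{eq:z3}
\|z_3\|^2_{H^3}\le C\,\frac{\delta^2}t\Big(\frac{\delta^2}t+N^{1/2}\,t^{1/4}\Big(\frac{\delta^2}t\Big)^{3/4}\Big)\le C\,N^{1/2}\,\delta^{7/2}\,t^{-3/2}.
\end{equation}
Estimates \eqref{eq:z1}--\eqref{eq:z3} prove (i).

Assume now $N(\infty)<\infty$. By \eqref{eq:en1}, we have $\Delta r\in L^2(\R_+;H^2)$. Thus $\Sigma(r)\in L^1(\R_+\times\R^2)$, and $\delta(t)\to0$. Moreover, the factor in parentheses in \eqref{eq:z2} tends to $0$: for every $T$, its upper limit is at most $\|\Delta r\|_{L^2([T,\infty[;L^2)}$. So $z_2$ and $z_3$ are $o(t^{-3/4})$ in $H^3$. By Lemma \ref{l:decay}(c), $z_1=-\cR(MG_t)+o(t^{-3/4})$. For symmetric $F$ one has
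\[
\cR F=(\partial_1^2-\partial_2^2)F_{12}+\partial_1\partial_2(F_{22}-F_{11}),
\]
so that $-\cR(MG_t)=U(t)$.

It remains to compute the norm of $U$. In polar coordinates $(\varrho,\alpha)$ associated with an eigenbasis of $M$, we have $|\xi\cdot M\xi^\perp|=\frac12(m_+-m_-)\varrho^2|\sin2\alpha|$. Hence
\[
\|U(t)\|^2_{L^2}=\frac{(m_+-m_-)^2}{16\pi}\int_0^\infty\varrho^5e^{-2t\varrho^4}\,d\varrho=\frac{(m_+-m_-)^2}{256\sqrt{2\pi}}\;t^{-3/2}.
\]
As $\|\nabla U(t)\|_{H^2}=O(t^{-1})$, this proves \eqref{eq:limit}.
\end{proof}

\subsection{Completing the proofs}

To prove (iii), we perturb the datum at very low frequencies. The next lemma shows that such a perturbation contributes additively to $M$, and in the same way as for the linear flow.

\begin{lemma}\label{l:decouple}
Assume $N(\infty)<\infty$. Let $(g_n)$ be bounded in $H^3$, with $\|\nabla g_n\|_{H^2}\to0$. Let $r^n$ be the solution with datum $r_0+g_n$ and force $f$. Then
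\[
M[r^n]=M[r]+M[Sg_n]+o(1).
\]
\end{lemma}

\begin{proof}
Set $v_n=Sg_n$. Then $\nabla v_n\to0$ in $L^\infty(\R_+;H^2)$, and $\Delta v_n$ is bounded in $L^2(\R_+;H^2)$. The function $r+v_n$ is the weak solution with datum $r_0+g_n$ and force
\[
f+\cR\big(\Pi(r,v_n)+\Pi(v_n,r)+\Pi(v_n,v_n)\big).
\]
By \eqref{eq:lady}, this force tends to $f$ in $L^2_T(H^{-2})$. Theorem \ref{t:DF}(c) then shows that $d_n:=r^n-r-v_n$ tends to $0$ in $L^\infty_T(H^3)$, for every $T$.

On the other hand, $d_n=\big(r^n-(w+v_n)\big)-(r-w)$. By Theorem \ref{t:long}(i), $\|d_n(t)\|_{H^3}\le C(1+t)^{-3/4}$ uniformly in $n$. This bound is square integrable, so $d_n\to0$ in $L^2(\R_+;H^3)$.

Now $\rho\mapsto M[\rho]$ is a quadratic form, whose polar form is bounded by $C\int_0^\infty\|\Delta\rho\|_{H^1}\|\Delta\rho'\|_{H^1}\,dt$. Thus $M[r^n]=M[r+v_n]+o(1)$. The functions $t\mapsto\|\Delta v_n(t)\|_{H^1}$ are bounded in $L^2(\R_+)$ and tend to $0$ uniformly, hence weakly in $L^2(\R_+)$. So the cross term between $r$ and $v_n$ tends to $0$.
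\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}(iii)]
The limit \eqref{eq:limit} is positive exactly when $M$ is not a multiple of the identity. By Plancherel's theorem,
\begin{equation}\label{eq:Mlin}
M[Sg]=\frac1{(2\pi)^2}\int_{\R^2}\frac{2|\xi|^2+|\xi|^4}{2h(\xi)}\;\xi\otimes\xi\;|\hat g(\xi)|^2\,d\xi,
\end{equation}
and in particular $|M[Sg]|\le C\|g\|^2_{H^3}$. Lemma \ref{l:decouple}, applied to sequences $g_n\to0$ in $H^3$, shows that $M$ depends continuously on $r_0$. This proves openness.

For density, suppose that $M[r]$ is a multiple of the identity. Take a real function $g\ne0$, with $\hat g$ smooth and compactly supported in $\{|\xi_2|<|\xi_1|\}$. Set $g_n(x)=n^{-1}g(x/n)$. Then $\|g_n\|_{H^3}\le\|g\|_{H^3}$ and $\|\nabla g_n\|_{H^2}\to0$. By Lemma \ref{l:decouple} and a change of variables in \eqref{eq:Mlin},
\[
M[r^n]_{11}-M[r^n]_{22}\ \longrightarrow\ \frac1{(2\pi)^2}\int_{\R^2}\frac{\xi_1^2-\xi_2^2}{|\xi|^2}\,|\hat g(\xi)|^2\,d\xi>0 .
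\]
So $r_0+g_n$ belongs to our set for large $n$. Since $\|g\|_{H^3}$ can be chosen arbitrarily small, the set is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:force}]
Up to the factor $C_\eta(\|r_0\|_{H^3}+C_f)$, the quantity $N(t)$ is bounded by $1$, $\log(2+t)$ and $(1+t)^{-\eta}$ in the three respective cases. The upper bounds thus follow from Theorem \ref{t:long}(i). Optimality for $\eta>0$ follows from point (iii).

Let $-3/4\le\eta<0$. Choose $\Phi\in C_0^\infty(\R^2)$ equal to $x_1+x_2^5$ near the origin. The function $\Theta=\nabla^\perp\Phi\cdot\nabla\Delta^2\Phi$ equals $120$ there, so $\Theta\not\equiv0$. With $\lambda=(1+t)^{1/4}$, define
\[
r(t,x)=(1+t)^{-\eta-1/4}\,\Phi(x/\lambda),\qquad f=\partial_t\cA r+\Delta^2\cB r+\Lambda(r).
\]
Then $r$ is the solution with datum $\Phi$ and force $f$. Setting $\Theta_1=\nabla^\perp\Delta\Phi\cdot\nabla\Delta^2\Phi$, we have
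\[
\Lambda(r)=(1+t)^{-2\eta-2}\,\big(\Theta-\lambda^{-2}\Theta_1\big)(x/\lambda).
\]
In every Sobolev norm, the linear terms of $f$ are $O((1+t)^{-1-\eta})$, and $\Lambda(r)$ is $O((1+t)^{-2\eta-7/4})$. Since $\eta\ge-3/4$, the force has the required decay.

We test the equation $\partial_t\cA z+\Delta^2\cB z=-\Lambda(r)$ against $\phi_T(t,x)=\chi(t/T)\,\Theta(x/\lambda)$, where $\chi\in C_0^\infty(]1,2[)$ is non-negative and not identically zero. For large $T$,
\[
\iint\Lambda(r)\,\phi_T\,dx\,dt\ge c\,T^{-2\eta-1/2},\qquad\int_T^{2T}\big\|(-\partial_t\cA+\Delta^2\cB)\phi_T\big\|_{L^2}\,dt\le C\,T^{1/4},
\]
with $c>0$. Hence $\sup_{[T,2T]}\|z\|_{L^2}\ge(c/C)\,T^{-3/4-2\eta}$, which is the claimed optimality.

For $\eta=-3/8$, this solution does not approach $w$. Its force is admissible for every $\eta\le-3/8$, and the last assertion follows.
\end{proof}

\appendix
\section{Harmonic analysis toolbox}

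For Besov spaces, their embeddings and algebra properties, and their description through the heat flow, we refer to \cite[Chapter 2]{BCD}.

\begin{lemma}\label{l:kernel}
Let $m$ be smooth, with $|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-1-|\alpha|}$ for all $\alpha$. Then $m(D)$ is the convolution with an integrable function.
\end{lemma}

\begin{proof}
Decompose $m$ by a non-homogeneous dyadic partition of unity. Integrating by parts, we bound the kernel of the $j$-th piece by $C2^{j}(1+2^j|x|)^{-4}$. Its $L^1$ norm is at most $C2^{-j}$, which is summable.
\end{proof}

\begin{lemma}\label{l:KT}
There is a constant $C$, independent of $T$, such that for all $F\in Y_T$
\[
\Big\|\int_0^te^{(t-\tau)\Delta}\,\mathbb P\Div F\,d\tau\Big\|_{K_T}+\Big\|\int_0^te^{(t-\tau)\Delta}F\,d\tau\Big\|_{L^\infty_T(L^\infty)}\le C\|F\|_{Y_T}.
\]
The second integral is continuous on $]0,T]\times\R^2$.
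\end{lemma}

\begin{proof}
For $T=\infty$, the bound on the first term is the main linear estimate of Koch and Tataru \cite[Section 3]{KT}. For finite $T$, extend $F$ by zero. When $t>T$, a ball of radius $\sqrt t$ is covered by $Ct/T$ balls of radius $\sqrt T$. Hence the extension satisfies $\|F\|_{Y_\infty}\le C\|F\|_{Y_T}$.

In the second term, the part $\tau\ge t/2$ is bounded by $\|F\|_{Y_T}\int_{t/2}^td\tau/\tau$. For the other part we divide the plane into squares of side $\sqrt t$, and obtain the bound
\[
\frac Ct\int_0^{t/2}\!\!\int_{\R^2}e^{-|x-y|^2/(4t)}|F(\tau,y)|\,dy\,d\tau\le C\sum_{k\in\mathbb Z^2}e^{-c|k|^2}\,\|F\|_{Y_T}.
\]
From any positive time on, this integral solves the heat equation with bounded datum and bounded source. It is therefore continuous.
\end{proof}

\begin{lemma}\label{l:embed}
The spaces $H^3$, $B^2_{\infty,2}$, $BUC^2$ and $B^{2+2/p}_{p,q}$, for $1\le p,q<\infty$, embed continuously in $\cV$.
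\end{lemma}

\begin{proof}
All these spaces embed in $L^\infty$, and $H^3\hookrightarrow B^2_{\infty,2}$. Let $v(t)=e^{t\Delta}\nabla\cB\varphi$.

If $\varphi\in B^2_{\infty,2}$, then $\nabla\cB\varphi\in B^{-1}_{\infty,2}$, which means that $v\in L^2_1(L^\infty)$. Since $\|v(t)\|_{L^\infty}$ is non-increasing, we have $\|v\|_{K_\theta}\le C\|v\|_{L^2_\theta(L^\infty)}$. This gives both conditions in the definition of $\cV$.

If $\varphi\in BUC^2$, then $\mathcal B\varphi\in L^\infty\subset BMO$. The Carleson measure characterization of $BMO$ (see \cite{KT}) gives $\|v\|_{K_1}\le C\|\cB\varphi\|_{L^\infty}$.

If $\varphi\in B^{2+2/p}_{p,q}$, we may assume $p>2$, by embedding. For $t\le1$ we then have
\[
t^{1/2-1/p}\|v(t)\|_{L^p}+t^{1/2}\|v(t)\|_{L^\infty}\le C\|\varphi\|_{B^{2+2/p}_{p,q}},
\]
and H\"older's inequality bounds $\|v\|_{K_1}$.

In the last two cases, the elements of $W$ are dense. The vanishing condition follows, because it holds on $W$ and is closed for the norm of $\cV$.
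\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BP} J. Bourgain, N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008).
\bibitem{Cal} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{Car} A. Carpio, \emph{Large-time behavior in incompressible Navier--Stokes equations}, SIAM J. Math. Anal. 27 (1996).
\bibitem{DF} F. De Anna, F. Fanelli, \emph{Global well-posedness and long-time dynamics for a higher order quasi-geostrophic type equation}, J. Funct. Anal. 274 (2018). Statements are numbered as in arXiv:1706.03547.
\bibitem{F} F. Fanelli, \emph{Highly rotating viscous compressible fluids in presence of capillarity effects}, Math. Ann. 366 (2016).
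\bibitem{FM} Y. Fujigaki, T. Miyakawa, \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}, SIAM J. Math. Anal. 33 (2001).
\bibitem{GP} I. Gallagher, F. Planchon, \emph{On global infinite energy solutions to the Navier--Stokes equations in two dimensions}, Arch. Ration. Mech. Anal. 161 (2002).
\bibitem{G} P. Germain, \emph{Existence globale de solutions d'\'energie infinie de l'\'equation de Navier--Stokes 2D}, arXiv:math/0412160.
\bibitem{GMS} Y. Giga, S. Matsui, O. Sawada, \emph{Global existence of two-dimensional Navier--Stokes flow with nondecaying initial velocity}, J. Math. Fluid Mech. 3 (2001).
\bibitem{KT} H. Koch, D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001).
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Forces for the Navier--Stokes equations and the Koch and Tataru theorem}, arXiv:2209.12196.
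\bibitem{MNY} C. Miao, Y. Nie, W. Ye, \emph{Non-uniqueness of smooth solutions to the Navier--Stokes equations on torus $\mathbb T^2$}, arXiv:2602.19074.
\bibitem{MS} T. Miyakawa, M. E. Schonbek, \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. 126 (2001).
\bibitem{S} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. 88 (1985).
\bibitem{Y} T. Yoneda, \emph{Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $BMO^{-1}$}, J. Funct. Anal. 258 (2010).
\end{thebibliography}

\end{document}
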